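\documentclass[twoside]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathcal{R}(M)}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[2]{\par\textsc{Step #1} (#2):}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{MainThm}{Main Theorem}
\swapnumbers
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
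\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Not}[Def]{Notation}

\begin{document}

\title{Continuity of Dirac Spectra in the Uniform Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Nowaczyk proved that the entire Dirac spectrum of a closed spin manifold is a continuous function of the metric, if metrics carry the $\mathcal C^1$-topology and eigenvalues are compared after applying $\arsinh$. We determine how far the $\arsinh$ can be removed. Once the volume is normalized, it can be replaced by any concave gauge of sublinear growth. In dimension $m\geq 3$ the $\mathcal C^1$-topology can at the same time be replaced by the $\mathcal C^0\cap W^{1,q}$-topology if and only if $q\geq m$. For the plain supremum distance between spectra, the normalized spectrum is continuous at a metric $g$ if and only if the closed geodesics of $g$ form a set of measure zero.

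\tableofcontents

\section{Introduction and Statement of the Results}

Throughout, $M$ is a closed connected manifold of dimension $m\geq2$ with a fixed topological spin structure, $\Rm$ is the set of smooth Riemannian metrics on $M$, and $D^g$ is the Dirac operator of $g\in\Rm$. Let $\Mon$ be the set of non-decreasing proper maps $\Z\to\R$. By \cite[Main Theorems 1 and 2]{Now} the eigenvalues of $D^g$, repeated according to multiplicity, can be numbered as a sequence $(\lambda_j(g))_{j\in\Z}\in\Mon$ in such a way that the functions $\arsinh\lambda_j$ are equicontinuous for the $\mathcal C^1$-topology. We fix such a numbering.

Because of the $\arsinh$, this theorem controls only relative errors: it allows $\lambda_j$ to move by $\eps|\lambda_j|$. Multiplying the metric by a constant does produce errors of this size. We show that much more is true when this one effect is removed.

\begin{Def}[normalized spectrum]
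We set $\mu_j(g):=\vol(M,g)^{1/m}\lambda_j(g)$ and obtain a map $\mu:\Rm\to\Mon$.
\end{Def}

\begin{Def}[gauges]
A \emph{gauge} is an odd increasing homeomorphism $\gamma:\R\to\R$ that is concave on $[0,\infty)$. It is \emph{sublinear}, if $\gamma(t)/t\to0$ as $t\to\infty$. For $u,v\in\Mon$ let
\[
d_\gamma(u,v):=\sup_{j\in\Z}|\gamma(u_j)-\gamma(v_j)|,\qquad d_\infty(u,v):=\sup_{j\in\Z}|u_j-v_j|.
\]
\end{Def}

\begin{Def}[$\cW^q$-topology]
For $1\leq q\leq\infty$ the \emph{$\cW^q$-topology} on $\Rm$ is induced by the norm $\|k\|_{\cW^q}:=\|k\|_{\mathcal C^0}+\|\nabla k\|_{L^q}$, taken with any background metric. It becomes coarser as $q$ decreases, and $\cW^\infty=\mathcal C^1$. We always write
\[
p:=\max\{m,3\}.
\]
\end{Def}

\begin{MainThm}\label{MT1} $ $
\begin{enumerate}
\item For every $g\in\Rm$ there are a $\cW^p$-neighbourhood $U$ and $C>0$ such that
\[
\forall h\in U:\ \forall j\in\Z:\quad |\mu_j(h)-\mu_j(g)|\leq C\min\bigl\{1,\,(1+|\mu_j(g)|)\|h-g\|_{\cW^p}\bigr\}.
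\]
\item If $q\geq p$, the map $\mu:(\Rm,\cW^q)\to(\Mon,d_\gamma)$ is continuous if and only if the gauge $\gamma$ is sublinear.
\item If $m\geq3$ and $q<m$, this map is nowhere continuous, whatever the gauge.
\end{enumerate}
\end{MainThm}

For $m\geq3$ this decides the question for all pairs $(q,\gamma)$. On surfaces we do not determine the optimal exponent. Since $|\arsinh(ct)-\arsinh t|\leq|\log c|$, the continuity statement of \cite{Now} is the case $(q,\gamma)=(\infty,\arsinh)$.

By (ii) the map $\mu$ is not everywhere continuous for $d_\infty$. Our second result finds its points of continuity. Let $\Phi_t$ be the geodesic flow of $g$, and let $\Pi$ be the set of its periodic points in the unit cotangent bundle $S^*M$.

\begin{MainThm}\label{MT2}
For any $g\in\Rm$ the following are equivalent.
\begin{enumerate}
\item $\Pi$ has Liouville measure zero.
\item $\mu:(\Rm,\cW^p)\to(\Mon,d_\infty)$ is continuous at $g$.
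\item The restriction of $\mu$ to the conformal class of $g$ is continuous at $g$ for the $\mathcal C^\infty$-topology and $d_\infty$.
\end{enumerate}
In particular (i) characterizes $d_\infty$-continuity at $g$ for every $\mathcal C^k$-topology, $k\geq1$.
\end{MainThm}

\begin{Rem}[examples]
Condition (i) holds for flat tori, for negatively curved metrics and, by the bumpy metric theorem \cite{Ano}, for generic metrics. At all of these, a $\mathcal C^1$-small volume preserving change of the metric moves \emph{every} eigenvalue by less than $\eps$.
\end{Rem}

\begin{Rem}[earlier work]
The use of $\arsinh$ goes back to Lott \cite{Lott}, who assumed curvature bounds. After \cite{Now}, Bandara, McIntosh and Ros\'en \cite{BMR} proved Riesz continuity of the operator under $L^\infty$-perturbations with a Lipschitz bound. Latr\'emoli\`ere \cite{Lat} proved $\mathcal C^1$-continuity for the spectral propinquity. Qiu and Wu \cite{QW} proved $\arsinh$-continuity with respect to a weight of class $W^{1,q}$, $q>m$. None of these results bounds the absolute displacement of the large eigenvalues.

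For one fixed smooth metric, the eigenvalue asymptotics behind our theorems are classical \cite{Hor68,DG,SV}. We need them uniformly on $\cW^p$-neighbourhoods. There $\nabla h$ has no modulus of continuity, which is required in the work of Bronstein and Ivrii \cite{BI} on irregular coefficients. We use instead an energy flux argument, as Smith \cite{Smith} does for Lipschitz metrics, and commutator sum rules in the tradition of \cite{HS,LP}.
\end{Rem}

\begin{Rem}[intuitive explanation]
The eigenvalue $\mu_j$ stays at bounded distance from a position that depends only on $j$ and $m$. For large $j$, the deviation is a sum of oscillating contributions of closed geodesics. These may cancel even when $\Pi$ has positive measure, because their phases involve lengths and spin holonomies. The proof that (iii) implies (i) shows that a $\mathcal C^\infty$-small conformal change can always undo the cancellation.
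\end{Rem}

Section \ref{SFund} fixes notation. Section \ref{SClu} estimates the eigenspinors in a spectral window of bounded length, and Section \ref{SSum} deduces a uniform estimate for the counting function. Main Theorem \ref{MT2} is proved in Section \ref{SMT2}, and Section \ref{SSub} treats $q<m$. The standard results we use are stated in the appendix. Granting these sections, Main Theorem \ref{MT1} follows quickly.

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Part (i) follows from Lemma \ref{LRel} and Corollary \ref{CBound}, since the volume is locally Lipschitz in $\mathcal C^0$.

If $\gamma$ is sublinear, concavity gives $\gamma(t+C)-\gamma(t)\to0$ as $|t|\to\infty$. So the first bound in (i) deals with all but finitely many $j$, and the second deals with the rest. If $\gamma$ is not sublinear, then $d_\gamma\geq c\,d_\infty$ for some $c>0$. Choose $g$ so that $(M,g)$ contains a round spherical cap larger than a hemisphere. Then $\Pi$ has interior points, and $\mu$ is discontinuous at $g$ by Main Theorem \ref{MT2}. This proves (ii).

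In the situation of (iii), Theorem \ref{TSub} gives metrics $h$ arbitrarily near $g$ with $|\lambda_j(h)|\leq1$ for arbitrarily large $|j|$. Hence $d_\gamma(\mu(h),\mu(g))$ is unbounded on every neighbourhood of $g$.
\end{proof}

\section{Fundamental Results}\label{SFund}

\begin{Not}
In Sections \ref{SFund}--\ref{SMT2} we fix $g$ and consider
\[
0<\eps\leq\eps_*,\qquad \|h-g\|_{\cW^p}\leq\eps,\qquad \lambda\geq\lambda_*,
\]
where $\eps_*$ is small and $\lambda_*$ is large, depending only on $g$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\eps,h,\lambda$. We put
\[
G:=\eps+|\nabla^gh|,\qquad\text{so that}\quad \|G\|_{L^p}\lesssim\eps .
\]
We write $D:=D^h$ and $\lambda_j:=\lambda_j(h)$, and choose a corresponding orthonormal eigenbasis $(\psi_j)$. Clifford multiplication, $\nabla$, $\dv$ and $\flat$ refer to $h$. The $L^2$-product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Changing the sign of Clifford multiplication replaces $D$ by $-D$, so all statements about positive eigenvalues have counterparts for negative ones.
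\end{Not}

\begin{Thm}[identification of spinors, \cite{BG,Maier}]\label{TId}
A bundle isometry, multiplied by the square root of the ratio of the volume elements, identifies the $L^2$-spinors of $h$ unitarily with those of $g$. Under this identification
\[
D=D^g+\sum_kA^k\nabla^g_k+B,\qquad \nabla=\nabla^g+B'.
\]
Here $A(x)$ is an analytic function of $h(x)$ that vanishes at $g(x)$. The terms $B(x),B'(x)$ are linear in $\nabla^gh(x)$, with coefficients analytic in $h(x)$.
\end{Thm}

Thus $|A|\lesssim\eps$ and $|\nabla^gA|+|B|+|B'|\lesssim G$. The embedding $H^1\subset L^{2p/(p-2)}$ and the elliptic estimate for $D^g$ give, for small $\eps_*$,
\begin{equation}\label{EEll}
\|(D-D^g)u\|\lesssim\eps\|u\|_{H^1},\qquad \|u\|_{H^1}+\|\nabla u\|\lesssim\|Du\|+\|u\|.
\end{equation}

\begin{Lem}[relative estimate]\label{LRel}
$|\lambda_j(h)-\lambda_j(g)|\lesssim\eps(1+|\lambda_j(g)|)$ for all $j\in\Z$.
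\end{Lem}

\begin{proof}
We argue as in \cite{Lott,Now}. Let $g_s=g+s(h-g)$, $0\leq s\leq1$. By Theorem \ref{TId} the operators $D^{g_s}$ form an analytic family of type (A) with $\|\partial_sD^{g_s}\|_{H^1\to L^2}\lesssim\eps$. Their eigenvalues lie on analytic branches $\ell(s)$ with analytic eigenvectors \cite[Thm.~VII.3.9]{Kato}. By \eqref{EEll} we have $|\ell'|\lesssim\eps(1+|\ell|)$. In particular only finitely many branches meet a bounded interval. The continuous function $s\mapsto\lambda_j(g_s)$ is pieced together from these, so Gronwall's inequality applies to it.
\end{proof}

For a vector field $X$ consider the skew-symmetric operator
\[
L_X:=\nabla_X+\tfrac12\dv X-\tfrac14\,dX^\flat\cdot{}.
\]
This is the Lie derivative of \cite{BG}, acting on half-densities. Its commutator with $D$ involves no curvature.

\begin{Lem}[commutator with the Lie derivative]\label{LLie}
Let $S$ be the symmetric part of $\nabla X$, and let $T=\sum_iSe_i\cdot\nabla_{e_i}$ for an orthonormal frame $(e_i)$. Then $[D,L_X]=\frac12(T+T^*)$.
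\end{Lem}

\begin{proof}
For a $2$-form $\omega$ we have
\begin{align*}
[D,\nabla_X]&=\sum_i e_i\cdot\nabla_{\nabla_{e_i}X}+\tfrac12\operatorname{Ric}(X)\cdot{},\\
[D,\omega\cdot{}]&=(d\omega+d^*\omega)\cdot{}-2\sum_i(e_i\lrcorner\omega)\cdot\nabla_{e_i}.
\end{align*}
Take $\omega=-\frac14dX^\flat$ and add. The antisymmetric part of $\nabla X$ cancels, and $d\omega=0$. Hence $[D,L_X]-T$ is Clifford multiplication by a vector field, which is skew-symmetric. Since $[D,L_X]$ is symmetric, the claim follows.
\end{proof}

\section{Spectral Clusters}\label{SClu}

The function $G$ is small only in $L^p$. We show that eigenspinors do not, on average, concentrate where it is large.

\begin{Def}[weights]
Let $k_\lambda(x,y):=\lambda^m(1+\lambda d(x,y))^{-m-1}$, on $(M,g)$ or on $\R^m$. For $F\geq0$ set
\[
F^\sharp(x):=\Bigl(\int k_\lambda(x,y)F(y)^p\,dy\Bigr)^{1/p},\qquad W:=G^\sharp,\qquad V:=1+W.
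\]
\end{Def}

The triangle inequality gives
\begin{equation}\label{ESlow}
F^\sharp(x)\leq(1+\lambda d(x,y))^{m+1}F^\sharp(y).
\end{equation}
Hence $|dW|\lesssim\lambda W$. Also $W\gtrsim\eps$ and $\|W\|_{L^p}\lesssim\eps$, and $W$ changes by a bounded factor if $\lambda$ does. H\"older's and Sobolev's inequalities for $|u|$ on balls of radius $1/\lambda$ give
\begin{equation}\label{EGW}
\|Gu\|\lesssim\|Wu\|+\lambda^{-1}\|W\nabla u\|.
\end{equation}
Applying \eqref{EEll} to $W\psi_j$ and then using \eqref{EGW}, we obtain
\begin{equation}\label{EGpsi}
\lambda^{-1}\|W\nabla\psi_j\|+\|G\psi_j\|\lesssim\|W\psi_j\|\qquad\text{if }|\lambda_j|\leq2\lambda.
\end{equation}

\begin{Lem}[rough commutators]\label{LCom}
Let $a(x,\xi)$ be a scalar function on $\R^{2m}$, bounded with all derivatives and compactly supported in $\xi$. Let $K=a^w(x,-i\partial/\lambda)$ be its Weyl quantization. If $E=\sum A^k\partial_k+B$ has matrix coefficients with $|A|+|\partial A|+|B|\leq F$, then
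\[
\|[E,K]w\|+\|FKw\|\lesssim\|F^\sharp w\|.
\]
\end{Lem}

\begin{proof}
The kernel of $[A^k\partial_k,K]$ is
\[
(A^k(x)-A^k(y))\partial_{x_k}K+A^k(y)(\partial_{x_k}+\partial_{y_k})K+(\partial_kA^k)(y)K.
\]
The kernels $K$, $|x-y|\partial_xK$ and $(\partial_x+\partial_y)K$ are $O(k_\lambda r^{-m-1})$, where $r=1+\lambda|x-y|$. Put $F_s=F(y+s(x-y))$. It suffices to show, uniformly for $s\in[0,1]$, that
\[
\iint k_\lambda r^{-m-1}F_s\,|w(y)|\,|v(x)|\,dx\,dy\lesssim\|F^\sharp w\|\,\|v\|.
\]
If $s\geq\frac12$, a change of variables and Jensen's inequality give $\int k_\lambda F_s^2\,dx\lesssim F^\sharp(y)^2$, and Cauchy--Schwarz concludes. If $s\leq\frac12$, then likewise $\int k_\lambda F_s^2\,dy\lesssim F^\sharp(x)^2$. By \eqref{ESlow} we have $r^{-m-1}\leq F^\sharp(y)/F^\sharp(x)$, and Cauchy--Schwarz concludes again.
\end{proof}

Fix a small $\delta=\delta(m)>0$. Cover $M$ by finitely many small normal charts of $g$, with cut-off functions $\zeta$ such that $\sum\zeta^2=1$. In each chart trivialize the spinors so that the $L^2$-product becomes the Euclidean one. Let $H_0=-i\sum\sigma_0^k\partial_k$ be the Euclidean Dirac operator. Put $H=H_0+\tilde\zeta(D-H_0)\tilde\zeta$, where $\tilde\zeta$ is a cut-off equal to $1$ near $\supp\zeta$. Then $H=-i\sum\sigma^k\partial_k+B$ is a symmetric operator on $\R^m$. If the charts and $\eps_*$ are small, then
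\[
(\sigma^k)^*=\sigma^k,\qquad|\sigma^k-\sigma^k_0|\leq\delta,\qquad|\partial\sigma^k|+|B|\lesssim1+G,
\]
where $G$ is extended by zero.

Let $c_0=1/(4\sqrt m)$. Choose finitely many $\beta\in\mathcal C^\infty_c(\R^m)$ whose sum is $1$ on $\{|\xi|\leq3\}$, such that one is supported in $\{|\xi|<\frac12\}$ and each of the others in a set $\{|\xi|<4,\ \pm\xi_k>c_0\}$. We call $k$ the \emph{direction} of $\beta$, and take $k=1$ for the first function. For a pair $\alpha=(\zeta,\beta)$ let
\[
T_\alpha u:=\beta(-i\partial/\lambda)(\zeta u).
\]
In expressions like $\|WT_\alpha u\|$ the weight is restricted to $\supp\zeta$.

\begin{Lem}[flux estimate]\label{LFlux}
Let $u$ be a linear combination of the $\psi_j$ with $|\lambda_j-\lambda|\leq1$, and let $k$ be the direction of $\beta$. Then
\begin{gather}
\sup_t\int_{x_k=t}|T_\alpha u|^2\lesssim\|Vu\|\,\|u\|,\label{EFlux}\\
\|Vu\|\lesssim\sum_\alpha\|VT_\alpha u\|,\qquad\|Wu\|\lesssim\sum_\alpha\|WT_\alpha u\|+\eps\|Vu\|.\label{ELow}
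\end{gather}
\end{Lem}

\begin{proof}
\step{1}{bounded frequencies}
Let $v=T_\alpha u$ and $r=(H-\lambda)v$. Lemma \ref{LCom} gives $\|r\|+\|Bv\|\lesssim\|Vu\|$. Assume first that $\xi_1>c_0$ on $\supp\beta$; the other signs and directions are treated identically. Choose a real Schwartz function $\chi_0$ with $\chi_0(0)=1$ and $\supp\hat\chi_0\subset[-c_0/2,c_0/2]$. Put $\chi=\chi_0(\lambda(x_1-t))$ and $z=\chi v$. The frequencies of $z$ satisfy $|\xi|\leq5\lambda$ and $\xi_1\geq c_0\lambda/2$, and
\begin{equation}\label{Ez}
(H-\lambda)z=\chi r-i\chi'\sigma^1v .
\end{equation}
Pair this with $\sigma^1z$ and take real parts. The last term drops out, and $\re(H_0z,\sigma_0^1z)=(-i\partial_1z,z)$. Therefore
\[
(c_0/2-C_m\delta)\lambda\|z\|^2\leq\lambda(\sigma^1z,z)+C\|Vu\|\,\|u\|.
\]
Let $\phi(x_1)=\int_{-\infty}^{x_1}\lambda\chi^2$, which is uniformly bounded. Then
\[
\lambda(\sigma^1z,z)=(i[H-\lambda,\phi]v,v)\lesssim\|r\|\,\|v\|.
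\]
So $\lambda\|z\|^2\lesssim\|Vu\|\|u\|$. If instead $\supp\beta\subset\{|\xi|<\frac12\}$, then $z$ has frequencies $|\xi|\leq3\lambda/4$, and pairing \eqref{Ez} with $-z$ gives the same bound. Now \eqref{EFlux} follows from Bernstein's inequality in $x_1$, since $z=v$ on $\{x_1=t\}$.

\step{2}{high frequencies}
The remainder $w=\zeta u-\sum_\beta T_{(\zeta,\beta)}u$ has frequencies $|\xi|\geq3\lambda$ and satisfies $\|(H-\lambda)w\|\lesssim\|Vu\|$. Moreover $\|H_0w\|=\|\partial w\|\geq3\lambda\|w\|$ and $\|Bw\|\lesssim\|w\|+\eps\|\partial w\|$. It follows that $\lambda\|w\|+\|\partial w\|\lesssim\|Vu\|$, and by Sobolev's inequality $\|Ww\|\lesssim\eps\|Vu\|$. This gives the second inequality of \eqref{ELow}. It also gives the first, after a term $C(\eps+\lambda^{-1})\|Vu\|$ has been absorbed.
\end{proof}

\begin{Thm}[cluster estimates]\label{TClu}
We have
\begin{equation}\label{EClu}
\#\{j:|\lambda_j-\lambda|\leq1\}\lesssim\lambda^{m-1},\qquad\sum_{|\lambda_j-\lambda|\leq1}\|W\psi_j\|^2\lesssim\eps^2\lambda^{m-1}.
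\end{equation}
Furthermore, let a prime denote omission of the $k$-th variable, where $k$ is the direction of $\beta$. If $b(x,\xi')\in\mathcal C_c^\infty(\R^{2m-1},[0,1])$ and $K\geq1$, then for $\lambda$ large in terms of $b$
\begin{equation}\label{EAC}
\lambda^{1-m}\sum_{|\lambda_j-\lambda|\leq1}\|b(x,-i\partial'/\lambda)T_\alpha\psi_j\|^2\lesssim K\|b\|_{L^2}^2+K^{-2},
\end{equation}
with a constant independent of $b$ and $K$.
\end{Thm}

\begin{proof}
The sums are unchanged if we replace the $\psi_j$ by another orthonormal basis $(u_i)$ of their span. Choose one that diagonalizes the form $\|Vu\|^2$, and put $s_i=\|Vu_i\|\geq1$. On the span of the $u_i$ with $s_i\leq K$, estimate \eqref{EFlux} and Bernstein's inequality on hyperplanes give $|T_\alpha u(x)|^2\lesssim K\lambda^{m-1}\|u\|^2$. This bounds the norm of the evaluation map at $x$. Hence
\[
\sum_{s_i\leq K}|T_\alpha u_i(x)|^2\lesssim K\lambda^{m-1}\qquad\text{for all $x$ and all }K>0.
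\]
Let $F>0$ be a function and $\tau>0$. At each $x$ split the sum over $i$ at $K=\tau F(x)$, and use $F(x)<s_i/\tau$ in the upper part. We obtain
\[
\sum_i\|FT_\alpha u_i\|^2\lesssim\tau\lambda^{m-1}\|F\|_{L^3}^3+\tau^{-2}\sum_is_i^2 .
\]
Recall that $p\geq3$. Take $F=V$ and a large constant $\tau$. By \eqref{ELow} we get $\sum s_i^2\lesssim\lambda^{m-1}$, which contains the first claim. The choice $F=W$, $\tau=1/\eps$ then gives the second.

By Cauchy--Schwarz in $\xi'$ and \eqref{EFlux},
\[
|b(x,-i\partial'/\lambda)T_\alpha u(x)|^2\lesssim\lambda^{m-1}\|b(x,\cdot)\|_{L^2}^2\|Vu\|\,\|u\|.
\]
As before, the $u_i$ with $s_i\leq K$ therefore contribute $O(K\|b\|_{L^2}^2)$ to \eqref{EAC}. There are $O(K^{-2}\lambda^{m-1})$ other $u_i$, and by Theorem \ref{TSemi} the operator in \eqref{EAC} has norm at most $\sup|\beta\zeta|+o(1)$.
\end{proof}

\section{Sum Rules and the Counting Function}\label{SSum}

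Fix an isometric embedding $(\phi^1,\dots,\phi^n):(M,g)\to\R^n$, which exists by Nash's theorem. Put $X_a=\grad_g\phi^a$ and $Y_a=\grad_h\phi^a$. Then
\begin{equation}\label{ENash}
\sum_ad\phi^a\otimes X_a=\mathrm{id}_{TM},\qquad\sum_a(\dv_gX_a)X_a=0,
\end{equation}
where the second identity says that the mean curvature vector is normal. Define
\[
b_{jk}:=\re\sum_a(\phi^a\psi_j,\psi_k)\overline{(L_{X_a}\psi_j,\psi_k)},\qquad a_{jk}:=\tfrac12(\lambda_j^2-\lambda_k^2)b_{jk}.
\]
The matrix $b$ is antisymmetric and $a$ is symmetric. Both decay rapidly in $k$ for fixed $j$, because all data are smooth. Since $[D^2,\phi^a]=-2L_{Y_a}$, we have
\begin{equation}\label{Eajk}
a_{jk}=\re\sum_a(L_{Y_a}\psi_j,\psi_k)\overline{(L_{X_a}\psi_j,\psi_k)}.
\end{equation}

\begin{Lem}[sum rules]\label{LSum}
Let $\lambda_j\geq\lambda_*$, and let $w_j=\|W\psi_j\|$ with $W$ formed at $\lambda=\lambda_j$. Then
\begin{gather}
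\sum_k(\lambda_j+\lambda_k)b_{jk}=-(m+1)\lambda_j,\label{ES1}\\
\sum_ka_{jk}=\lambda_j^2+r_j,\qquad|r_j|\lesssim1+\lambda_jw_j+w_j^2,\label{ES2}\\
\sum_k|a_{jk}|\frac{(\lambda_j-\lambda_k)^2}{\lambda_j^2+\lambda_k^2}\lesssim1+w_j^2.\label{ES3}
\end{gather}
\end{Lem}

\begin{proof}
Write $\psi=\psi_j$.

\step{1}{the exact rule}
By \eqref{ENash} we have $\sum_a[L_{X_a},\phi^a]=m$, so Parseval's identity gives $\sum_kb_{jk}=-m/2$. As $[D,\phi^a]$ is Clifford multiplication by $Y_a$,
\[
\sum_k(\lambda_j-\lambda_k)b_{jk}=\re\sum_a(\psi,Y_a\cdot L_{X_a}\psi).
\]
By \eqref{ENash}, $\sum Y_a\cdot\nabla_{X_a}=D$. The rest of $\sum Y_a\cdot L_{X_a}$ consists of a vector field, which contributes no real part, and the $3$-form $-\frac14\sum d\phi^a\wedge dX_a^\flat$. This form vanishes, because $\sum d\phi^a\wedge X_a^\flat$ is the antisymmetrization of $h$ and hence zero. So the displayed sum equals $\lambda_j$, and \eqref{ES1} follows.

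\step{2}{the energy}
By \eqref{Eajk}, $\sum_ka_{jk}=\re\sum_a(L_{Y_a}\psi,L_{X_a}\psi)$. The terms with two derivatives of $\psi$ add up to $\|\nabla\psi\|^2$. The terms with one derivative are controlled by $dX_a^\flat$ and by $\sum_a((\dv X_a)Y_a+(\dv Y_a)X_a)$. These vanish for $h=g$ by \eqref{ENash}, and so they are $O(G)$. The remaining coefficients are $O(1+G^2)$.

The Schr\"odinger--Lichnerowicz formula gives $\|\nabla\psi\|^2=\lambda_j^2-\frac14\int\operatorname{scal}_h|\psi|^2$. Expressing the curvature of $h$ through the difference of the two Levi-Civita connections, we find $\operatorname{scal}_h=\dv Z+O(1+G^2)$ with $|Z|\lesssim G$. After an integration by parts,
\[
|r_j|\lesssim1+\|G\psi\|\,\|\nabla\psi\|+\|G\psi\|^2.
\]
Now use \eqref{EEll} and \eqref{EGpsi}.

\step{3}{the second moment}
Let $X$ be one of the $X_a,Y_a$, so that $|\nabla X|\lesssim1+G$. Lemma \ref{LLie} gives
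\[
|([D,L_X]\psi,v)|\lesssim\int(1+G)\bigl(|\nabla\psi||v|+|\psi||\nabla v|\bigr)\lesssim(1+w_j)(\lambda_j\|v\|+\|Dv\|).
\]
Here we used \eqref{EGpsi}, the bound $\int G|\nabla\psi||v|\leq\|W\nabla\psi\|\|Gv/W\|$, and \eqref{EGW} for $v/W$. By duality
\[
\sum_k\frac{(\lambda_j-\lambda_k)^2}{\lambda_j^2+\lambda_k^2}|(L_X\psi,\psi_k)|^2\lesssim1+w_j^2.
\]
Together with \eqref{Eajk} and Cauchy--Schwarz this proves \eqref{ES3}.
\end{proof}

Let $N_h(\lambda):=\max\{j:\lambda_j(h)\leq\lambda\}$, and let $c_m$ be the constant in Theorem \ref{TWeyl}. Fix an even function $0\leq\rho\in\mathcal C_c^\infty(-1,1)$ with integral $1$, and put $\rho_\omega(x)=\rho(x/\omega)/\omega$.

\begin{Thm}[smoothed counting function]\label{TCount}
For $\lambda\geq8\lambda_*$ and uniformly in $1\leq\omega\leq\lambda/4$,
\[
|(N_h*\rho_\omega)(\lambda)-c_m\vol(M,h)\lambda^m|\lesssim(\eps+\omega^{-1})\lambda^{m-1}+(\omega^2+\log\lambda)\lambda^{m-2}.
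\]
\end{Thm}

\begin{proof}
\step{1}{a trace identity}
For $f\in\mathcal C_c^\infty(\lambda_*,\infty)$ let
\[
\Delta_f(x,y):=\frac{f'(x)+f'(y)}2-\frac{f(x)-f(y)}{x-y},\qquad\Delta_f(x,x):=0.
\]
Insert the definition of $a_{jk}$ in the second term, and use \eqref{ES1}, \eqref{ES2} and the symmetries of $a$ and $b$. This gives
\begin{equation}\label{ETrace}
\sum_{j,k}a_{jk}\Delta_f(\lambda_j,\lambda_k)=\sum_j\bigl[(\lambda_j^2+r_j)f'(\lambda_j)+(m+1)\lambda_jf(\lambda_j)\bigr].
\end{equation}

\step{2}{the test function}
Let $\Theta$ be the product of $1_{(-\infty,\lambda]}*\rho_\omega$ with a fixed cut-off that is $0$ below $2\lambda_*$ and $1$ above $3\lambda_*$. By Lemma \ref{LRel} and the evenness of $\rho$,
\[
\sum_j\Theta(\lambda_j)=(N_h*\rho_\omega)(\lambda)+O(1),\qquad I:=\int\Theta(t)t^{m-1}dt=\frac{\lambda^m}m+O(\omega^2\lambda^{m-2}).
\]
Let $\chi$ be a cut-off that is $1$ below $1$ and $0$ above $2$. For $\Lambda\geq2\lambda$ put
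\[
f(x):=\chi(x/\Lambda)\,x^{-m-1}\int_0^x\Theta(t)t^{m-1}dt .
\]
Then $x^2f'+(m+1)xf=\Theta+I\Lambda^{-1}x^{1-m}\chi'(x/\Lambda)$. As $\Lambda\to\infty$ with $h$ fixed, the sum of the last term over the spectrum tends to $-mc_m\vol(M,h)I$ by Theorem \ref{TWeyl}. It remains to bound $\sum|r_jf'(\lambda_j)|$ and the left side of \eqref{ETrace}, uniformly in $\Lambda$.

\step{3}{the errors}
For $x\geq\lambda_*$ let
\[
\tau(x):=x^{-2}\min\{1,(\lambda/x)^m\},\qquad\kappa(x):=\tau(x)\Bigl(1+\frac{x^2}{(\omega+|x-\lambda|)^2}\Bigr),
\]
and let both be zero elsewhere. With $J=[\lambda-\omega,\lambda+\omega]$ we have
\[
|f|\lesssim x\tau,\qquad|f'|\lesssim\tau,\qquad|f'''|\lesssim\tau\,(x^{-2}+\omega^{-2}1_J).
\]
We claim that
\begin{equation}\label{EDelta}
|\Delta_f(x,y)|\lesssim\frac{(x-y)^2}{x^2+y^2}(\kappa(x)+\kappa(y)).
\end{equation}
If $|x-y|\geq\frac12\max\{|x|,|y|\}$, this follows from the bounds on $f$ and $f'$. Otherwise we may assume $\lambda_*\leq x\leq y\leq2x$, as $f$ vanishes below $2\lambda_*$. The trapezoid rule gives $|\Delta_f|\leq(x-y)^2\sup_{[x,y]}|f'''|$, which suffices if $[x,y]$ misses $J$. If it meets $J$, we also use $|\Delta_f|\leq2\sup_{[x,y]}|f'|$ and get
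\[
|\Delta_f|\lesssim\tau(x)\min\{1,(x-y)^2/\omega^2\}.
\]
In this case $|x-\lambda|\leq\omega+|x-y|$, so \eqref{EDelta} holds again.

We now sum over unit intervals using \eqref{EClu}. By \eqref{EDelta} and \eqref{ES3}, the left side of \eqref{ETrace} is bounded by a multiple of
\[
\sum_j\kappa(\lambda_j)(1+w_j^2)\lesssim\int\kappa(x)x^{m-1}dx\lesssim\lambda^{m-2}\log\lambda+\omega^{-1}\lambda^{m-1}.
\]
Similarly, \eqref{ES2} gives
\[
\sum_j|r_jf'(\lambda_j)|\lesssim\int\tau(x)(1+\eps x)x^{m-1}dx\lesssim\lambda^{m-2}\log\lambda+\eps\lambda^{m-1}.\qedhere
\]
\end{proof}

\begin{Cor}[bounded displacement]\label{CBound}
$\mu_j(h)=\operatorname{sgn}(j)(|j|/c_m)^{1/m}+O(1)$, uniformly in $j$ and $h$.
\end{Cor}

\begin{proof}
Since $(N_h*\rho_1)(\lambda-1)\leq N_h(\lambda)\leq(N_h*\rho_1)(\lambda+1)$, we have $N_h(\lambda)=c_m\vol(M,h)\lambda^m+O(\lambda^{m-1})$. For large positive $j$ use $N_h(\lambda_j-0)<j\leq N_h(\lambda_j)$. Large negative $j$ are symmetric, and bounded $j$ are covered by Lemma \ref{LRel}.
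\end{proof}

\section{Proof of Main Theorem 2}\label{SMT2}

Clearly (ii) implies (iii). The other two implications are Theorems \ref{TSuff} and \ref{TNec}. We write $f(x)=\frac1{2\pi}\int\hat f(t)e^{itx}dt$.

\begin{Thm}\label{TSuff}
If $\Pi$ has measure zero, then $d_\infty(\mu(h),\mu(g))\to0$ as $h\to g$ in $\cW^p$.
\end{Thm}

\begin{proof}
Consider any sequence of triples $(\eps,h,\lambda)$ with $\eps\to0$ and $\lambda\to\infty$. Limits refer to this sequence, and we pass to subsequences freely. Let $P_R$ be the spectral projection of $D$ onto $[\lambda-R,\lambda+R]$, where $R\geq1$ is fixed. Let $\|\cdot\|_*$ be $\lambda^{(1-m)/2}$ times the Hilbert--Schmidt norm, so that $\|P_R\|_*^2\lesssim R$. For real $a\in\mathcal C^\infty_c(T^*M)$ let $\Op(a)=\sum\zeta a^w\zeta$ be the self-adjoint quantization in our charts. Fix $f$ with $\hat f\in\mathcal C_c^\infty(\R\setminus\{0\})$. We first prove
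\begin{equation}\label{ENoTrace}
\lambda^{1-m}\tr f(D-\lambda)\to0.
\end{equation}

\step{1}{propagation}
Let $A=\Op(a)$. The operator $Q=i[D^g,A]$ is uniformly bounded. Lemma \ref{LCom} gives $\|[D-D^g,A]u\|\lesssim\|Wu\|$, and hence $\|[D-D^g,A]P_R\|_*\to0$ by \eqref{EClu}. Taking matrix elements of $[D,A]$ in the basis $(\psi_j)$, we deduce
\begin{equation}\label{ETail}
\|(1-P_{R'})AP_R\|_*\lesssim R^{1/2}/(R'-R)\qquad\text{for }R'>R.
\end{equation}
Let $\mathcal X$ be the Hamiltonian field of $\frac12|\xi|_g^2$, whose flow is $\Phi_t$. Since $(D^g)^2$ has scalar principal symbol,
\[
D^gQ+QD^g=i[(D^g)^2,A]=2\lambda\Op(\mathcal Xa)+O(1).
\]
By \eqref{EEll} we also have
\begin{equation}\label{EQuasi}
\|(D^g-\lambda)P_{R'}\|=o(\lambda).
\end{equation}
Together these facts give $\|P_{R'}(i[D,A]-\Op(\mathcal Xa))P_{R'}\|_*\to0$. The convergence is uniform for the symbols $a\circ\Phi_s$ with $s$ bounded. Integrate the $s$-derivative of $e^{i(t-s)D}P_{R'}\Op(a\circ\Phi_s)P_{R'}e^{-i(t-s)D}$, and then let $R'\to\infty$ using \eqref{ETail}. Locally uniformly in $t$ we get
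\begin{equation}\label{EEgo}
\|(e^{itD}Ae^{-itD}-\Op(a\circ\Phi_t))P_R\|_*\to0.
\end{equation}

\step{2}{points that do not return}
Suppose that $a\cdot(a\circ\Phi_t)=0$ for all $t\in\supp\hat f$. For these $t$, \eqref{EEgo} gives $\|Ae^{itD}AP_R\|_*\to0$. Hence $\lambda^{1-m}\tr(Af(D-\lambda)AP_R)\to0$. The remaining part of the trace is
\[
\lambda^{1-m}\sum_jf(\lambda_j-\lambda)\|(1-P_R)A\psi_j\|^2 .
\]
Its upper limit is $O(1/R)$ in modulus: use \eqref{ETail} for $|\lambda_j-\lambda|\leq R/2$, and \eqref{EClu} with the decay of $f$ for the other $j$. Thus
\begin{equation}\label{ENonret}
\lambda^{1-m}\sum_jf(\lambda_j-\lambda)\|A\psi_j\|^2\to0.
\end{equation}

\step{3}{points that return}
The set $Z$ of all $z\in S^*M$ with $\Phi_tz=z$ for some $t\in\supp\hat f$ is compact and has measure zero. By Theorem \ref{TSemi}, \eqref{EClu} and \eqref{EQuasi}, there is a finite measure $\nu$ on $S^*M$ such that along a subsequence
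\[
\lambda^{1-m}\sum_j|f(\lambda_j-\lambda)|\,\|\Op(a)\psi_j\|^2\to\int a^2\,d\nu\qquad\text{for all }a.
\]
We claim that $\nu(Z)=0$. Fix $\alpha=(\zeta,\beta)$. The map $(x,\xi)\mapsto(x,\xi')$ is smooth and $\dim S^*M=2m-1$. So the image of $Z\cap\supp(\zeta\beta)$ is a compact null set in $\R^{2m-1}$. Choose $b$ equal to $1$ on this set and with arbitrarily small $L^2$-norm. Summing \eqref{EAC} over the windows with centres in $\lambda+\Z$ gives
\[
\int_Z|\zeta\beta|^2d\nu\lesssim K\|b\|_{L^2}^2+K^{-2}.
\]
The right side can be made arbitrarily small, and the functions $\zeta\beta$ have no common zero on $S^*M$. The claim follows.

Now choose finitely many $a_i$ with $\sum_{i\geq0}a_i^2=1$ near $S^*M$, such that $\int a_0^2\,d\nu$ is as small as we please and all other $a_i$ satisfy the hypothesis of Step 2. By \eqref{EQuasi} and ellipticity, $\sum_i\|\Op(a_i)\psi_j\|^2\to1$ uniformly for $|\lambda_j-\lambda|\leq R$. So \eqref{ENonret} implies \eqref{ENoTrace}.

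\step{4}{removing the smoothing}
By \eqref{EClu}, a subsequence of the measures $\lambda^{1-m}\sum_j\delta_{\lambda_j-\lambda}$ converges, vaguely and as tempered distributions, to a measure that is uniformly bounded on unit intervals. By \eqref{ENoTrace} its Fourier transform is supported at $0$. It is therefore a constant multiple of Lebesgue measure. The compactly supported function $1_{(-\infty,0]}-1_{(-\infty,0]}*\rho_\omega$ is odd and continuous away from $0$. Testing with it gives $N_h(\lambda)-(N_h*\rho_\omega)(\lambda)=o(\lambda^{m-1})$ for each fixed $\omega$. As $\omega$ is arbitrary, Theorem \ref{TCount} yields
\[
N_h(\lambda)=c_m\vol(M,h)\lambda^m+o(\lambda^{m-1})\qquad\text{as }(h,\lambda)\to(g,\infty).
\]
Hence the error in Corollary \ref{CBound} tends to $0$ as $(h,|j|)\to(g,\infty)$. Lemma \ref{LRel} deals with bounded $j$.
\end{proof}

For the converse we use perturbations that depend mildly on $\lambda$.

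\begin{Def}[tame family]
A family $(F_\lambda)$ of smooth real functions is \emph{tame}, if $\|F_\lambda\|_{\mathcal C^k}=O(\lambda^\eta)$ as $\lambda\to\infty$ for every $k$ and every $\eta>0$.
\end{Def}

If $(\varphi_\lambda)$ is tame on $M$, then $e^{-2\varphi_\lambda/\lambda}g\to g$ in $\mathcal C^\infty$. Let
\[
\mathcal P:=\{(z,t)\in S^*M\times(0,\infty):\Phi_tz=z\}.
\]
We integrate over $\mathcal P$ by summing over $t$ and then integrating over $z$ with Liouville measure. Periods are bounded below, so compact subsets have finite measure. For $(z,t)\in\mathcal P$ let $I\varphi(z,t)$ be the integral of $\varphi\in\mathcal C^\infty(M)$ along the corresponding closed geodesic of length $t$. Let $E_z$ be the positive eigenspace of the principal symbol of $D^g$ at $z$. For $\varphi_\lambda=0$ and scalar operators, the next lemma is a familiar form of the trace formula, compare \cite{SV}.

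\begin{Lem}[perturbed trace formula]\label{LTrace}
For almost every $(z,t)\in\mathcal P$ the map $\Phi_t$ agrees with the identity to infinite order at $z$. At these points there are unitary maps $u(z,t)$ of $E_z$, depending measurably on $(z,t)$, with the following properties.
\begin{enumerate}
\item $u(z,kt)=u(z,t)^k$ for $k\geq1$, and $\tr u(z,t)$ is constant along orbits.
\item If $\hat f\in\mathcal C_c^\infty(0,\infty)$, $(\varphi_\lambda)$ is tame and $h=e^{-2\varphi_\lambda/\lambda}g$, then
\[
\lambda^{1-m}\tr f(D^h-\lambda)=(2\pi)^{-m}\int_{\mathcal P}\hat f(t)\,e^{i(I\varphi_\lambda-\lambda t)}\tr u+o(1).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
\step{1}{stationary phase}
Up to a negligible error the trace is that of $\frac1{2\pi}\int\hat f(t)e^{-it\lambda}U_h(t)\,dt$, with $U_h$ from Theorem \ref{TFIO}. Decompose it by a fine partition of unity in $t$ and a fine microlocal partition of unity. Pieces whose support misses $\mathcal P$ contribute $O(\lambda^{-\infty})$. For any other piece use \eqref{EFIO}, with the same coordinates for $x$ and $y$. Put $\Psi_h(t,z)=S_h(t,x,\eta)-x\cdot\eta$ for $z=(x,\eta)\in S^*M$. In polar coordinates the piece equals
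\[
(2\pi)^{-m-1}\lambda^m\iiint e^{i\lambda(r\Psi_h(t,z)-t)}\hat f(t)\tr b_h(t,x,\lambda r\eta)\,r^{m-1}\,dr\,dt\,dz,
\]
where $b_h$ now includes the cut-offs. Since $\partial_t\Psi_h>0$, the equation $\Psi_h=0$ defines a smooth function $t=t_h(z)$. In $(r,t)$ the phase has one critical point, namely $t=t_h(z)$, $r=1/\partial_t\Psi_h$. Its Hessian has determinant $-(\partial_t\Psi_h)^2$ and signature $0$. So the piece is
\begin{equation}\label{EPiece}
(2\pi)^{-m}\lambda^{m-1}\int e^{-i\lambda t_h(z)}\bigl[\hat f\,(\partial_t\Psi_h)^{-m}\tr b^0_h\bigr]_{t=t_h(z)}\,dz+O(\lambda^{m-2}),
\end{equation}
where $b_h^0$ is the leading part of $b_h$.

\step{2}{reduction to closed geodesics}
The family $\lambda(t_h-t_g)$ is tame. An integration by parts thus shows that the complement of any neighbourhood of the critical set of $t_g$ contributes $o(\lambda^{m-1})$. Shrinking the neighbourhood, we may restrict \eqref{EPiece} to the critical set itself.

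By Euler's identity $\Psi_h=\eta\cdot(\partial_\eta S_h-x)$. It follows that $z$ is critical for $t_g$ exactly if $\partial_xS_g=\eta$ and $\partial_\eta S_g=x$, and that $\mathcal P$ is locally the graph of $t_g$ over its critical set. There $\partial_t\Psi_g=1$. Euler's identity also shows that $t_h(z)$ is the $h$-length of a geodesic that joins $x$ to the hyperplane $\{y:\eta\cdot y=\eta\cdot x\}$ and meets it orthogonally. This is a critical value of the length functional. So on the critical set
\[
t_h=t_g-\lambda^{-1}I\varphi_\lambda+o(\lambda^{-1}).
\]
Summing the pieces gives (ii), with $\tr b_g^0$ in place of $\tr u$.

\step{3}{the amplitude}
If a smooth function vanishes on a measurable set, so do all its derivatives at almost every point of that set. Apply this to $dt_g$. For almost every $(z,t)\in\mathcal P$ the function $\Psi_g(t,\cdot)$ then vanishes to infinite order at $z$, which is equivalent to the first assertion. At such a point, \eqref{EFIO} shows that $U_g(t)$ acts on every wave packet centred at $z$ as the matrix $b_g^0(t,z)$, up to $o(1)$. Up to the same error, $U_g(t)$ annihilates packets polarized in $E_z^\perp$, and it agrees with the unitary group $e^{itD^g}$ on packets polarized in $E_z$. Thus $b^0_g=u\oplus0$ with $u$ unitary. The group law gives $u(z,kt)=u(z,t)^k$ and shows that $u(\Phi_sz,t)$ is conjugate to $u(z,t)$.
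\end{proof}

We want to choose $I\varphi_\lambda\equiv\lambda t$ modulo $2\pi$. Geodesics depend on $2m-2$ parameters and $\varphi_\lambda$ on only $m$ variables, so for $m\geq3$ this problem is overdetermined. It can nevertheless be solved in measure. The phenomenon is related to Falconer's sets with prescribed projections \cite{Fal}.

Let $B=\{|s|<r,\ |y|<r\}\subset\R\times\R^{m-1}$ be a small box in a chart whose $s$-axis is a geodesic. Let $\Omega$ be a small compact neighbourhood of $0\in\R^{2m-2}$. For $(y,v)\in\Omega$ let $c_{y,v}$ be the geodesic segment in $B$ that is the graph of a function $y(s)$ with $y(0)=y$ and $y'(0)=v$.

\begin{Lem}[prescribing geodesic integrals]\label{LXray}
For every tame family $(F_\lambda)$ on $\R^{2m-2}$ there is a tame family $\varphi_\lambda\in\mathcal C_c^\infty(B)$ such that
\[
\int_{c_{y,v}}\varphi_\lambda-F_\lambda(y,v)\to0\qquad\text{in measure on }\Omega.
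\]
\end{Lem}

\begin{proof}
Let $J(y,v)$ be the length of the vector $(1,v)$ at $(0,y)$. Extend $F_\lambda/J$ from $\Omega$ to a tame family $F(y,v)$ that is compactly supported in $|y|<r$, is $2\pi$-periodic in $v$, and has mean zero in $v$. The last property is arranged by subtracting a bump function of $v$, supported away from $\Omega$ and multiplied by a function of $y$. Write
\[
F(y,v)=\sum_{k\in\Z^{m-1}\setminus\{0\}}F_k(y)e^{ik\cdot v}.
\]
Put $A=\log\lambda+\|F\|_{\mathcal C^{3m}}$, $L=\lceil A^4\rceil$ and $d=A^{-10}$. Then
\[
\varphi_\lambda(s,y):=-\sum_{0<|l|<L}\Bigl(1-\frac{|l|}L\Bigr)\rho_{d^2}\Bigl(s-\frac dl\Bigr)F\Bigl(y,\frac{ly}d\Bigr)
\]
is a tame family. Where $c_{y,v}$ meets the support of the $l$-th term, its line element is $(J+O(d))\,ds$, and
\[
y(s)=y+O(d),\qquad l\,y(s)/d=ly/d+v+O(Ld).
\]
Up to a total error $O(AL^2d)=O(1/A)$, the integral of $\varphi_\lambda$ over $c_{y,v}$ is therefore
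\[
-J\sum_{0<|l|<L}\Bigl(1-\frac{|l|}L\Bigr)F\Bigl(y,v+\frac{ly}d\Bigr)=JF(y,v)-J\sum_{k\neq0}F_k(y)e^{ik\cdot v}\,\mathcal F_L\Bigl(\frac{k\cdot y}d\Bigr).
\]
Here $\mathcal F_L$ is the Fej\'er kernel, so $0\leq\mathcal F_L(\theta)\leq L^{-1}\sin^{-2}(\theta/2)$. Outside a set of $y$ of measure $O(A^{-1}\sum|k|^{-m})=O(1/A)$, we have $|\sin(k\cdot y/2d)|\geq A^{-1}|k|^{-m}$ for all $k\neq0$. Since $|F_k|\lesssim A|k|^{-3m}$, the last sum is then $O(A^3/L)=O(1/A)$.
\end{proof}

\begin{Thm}\label{TNec}
If $\Pi$ has positive measure, condition (iii) of Main Theorem \ref{MT2} fails.
\end{Thm}

\begin{proof}
\step{1}{a family of closed geodesics}
Let $T(z)$ be the least period of $z\in\Pi$. By Lemma \ref{LTrace} and Lusin's theorem there is a compact set $K_1\subset\Pi$ of positive measure such that $T|_{K_1}$ is continuous and $\Phi_{T(z)}$ agrees with the identity to infinite order at each $z\in K_1$. Choose $z_0\in K_1$ such that all its neighbourhoods in $K_1$ have positive measure. On the geodesic of $z_0$ choose a point that is not a self-intersection. Around it choose a box $B$ as above, whose closure meets this geodesic only in the axis.

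For $z$ in a small compact neighbourhood of $z_0$ in $K_1$, the closed geodesic of length $T(z)$ meets $B$ in exactly one segment $c_{y,v}$. These $(y,v)$ form a compact set $K\subset\Omega$ of positive measure. Let $\tilde K\subset\Pi$ be the union of the corresponding orbits, with both orientations. On $K$ the period is the restriction of a smooth function $\tau$, namely the time near $T(z_0)$ of return to $\{s=0\}$. By the choice of $K_1$, the form $d\tau$ vanishes to infinite order on $K$.

\step{2}{aligning the phases}
Divide $\R^{2m-2}$ into cubes of side $1/N$. On the cubes that meet $K$ the oscillation of $\tau$ is $O(N^{-k})$ for every $k$. Let $N$ be the least integer $\geq\log\lambda$ for which this oscillation is at most $\lambda^{-2}$. Then $N=O(\lambda^\eta)$ for every $\eta>0$.

For each such cube $Q$ choose $\theta_Q\in[0,2\pi)$ congruent modulo $2\pi$ to a value of $\lambda\tau$ on $Q$. Choose $\chi_Q\in\mathcal C_c^\infty(Q)$ equal to $1$ at distance $\geq N^{-2}$ from $\partial Q$, with $k$-th derivatives $O(N^{2k})$. Then $F_\lambda=\sum\theta_Q\chi_Q$ is tame, and $e^{i(F_\lambda-\lambda\tau)}\to1$ in measure on $K$. Lemma \ref{LXray} provides a tame family $(\varphi_\lambda)$ such that for every $k\geq1$
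\begin{equation}\label{EAlign}
e^{i(I\varphi_\lambda-\lambda t)}\to1\qquad\text{in measure on }\mathcal P_k:=\{(z,kT(z)):z\in\tilde K\}.
\end{equation}

\step{3}{a consequence of continuity}
Assume (iii). Let $\varphi\in\mathcal C^\infty(M)$ have mean zero, and put $h=e^{-2\varphi_\lambda/\lambda}g$ and $h'=e^{-2\varphi/\lambda}h$. Both tend to $g$ in $\mathcal C^\infty$, so $d_\infty(\mu(h),\mu(h'))\to0$. Their volumes differ by $o(1/\lambda)$. Hence $\lambda_j(h)-\lambda_j(h')\to0$ uniformly for $|\lambda_j(h)|\leq2\lambda$. By \eqref{EClu} the traces of $f(D^h-\lambda)$ and $f(D^{h'}-\lambda)$ differ by $o(\lambda^{m-1})$. For $\hat f\in\mathcal C_c^\infty(0,\infty)$, Lemma \ref{LTrace} therefore gives
\begin{equation}\label{ETest}
\int_{\mathcal P}w\,\hat f(t)\,e^{i(I\varphi_\lambda-\lambda t)}\tr u\to0
\end{equation}
for the function $w=e^{iI\varphi}-1$.

\step{4}{final argument}
Regard these $w$ as functions on the compact space of unoriented, unparametrized closed geodesics, counted with multiplicity, whose length lies in $\supp\hat f$. Their linear span is an algebra closed under conjugation. It separates points and has no common zero. Indeed, such a geodesic is determined by its arclength measure, and a non-zero signed measure carried by finitely many curves cannot annihilate all $\varphi$ of mean zero. By the Stone--Weierstrass theorem \eqref{ETest} holds for all continuous $w$ on this space. By approximation in $L^1$ it holds for all bounded measurable $w$.

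Fix $k\geq1$ and let $\hat f=1$ on $kT(\tilde K)$. Put $U(z)=u(z,T(z))\oplus u(-z,T(z))$. By Lemma \ref{LTrace}(i) we may take $w=\overline{\tr U^k}$ on $\mathcal P_k$ and $w=0$ elsewhere. Since $z\mapsto-z$ preserves the measure, \eqref{EAlign} and \eqref{ETest} give
\[
\int_{\tilde K}|\tr U(z)^k|^2\,dz=0.
\]
So for almost every $z\in\tilde K$ all powers of $U(z)$ have trace zero. Then $U(z)$ is nilpotent, which is impossible for a unitary map.
\end{proof}

\section{Discontinuity below the Critical Exponent}\label{SSub}

\begin{Thm}\label{TSub}
Let $m\geq3$, $q<m$ and $K\geq1$. Every $\cW^q$-neighbourhood of every $g\in\Rm$ contains a metric with at least $K$ Dirac eigenvalues in $[-1,1]$.
\end{Thm}

The construction starts from metrics that rotate along one axis. Their effect on the Dirac spectrum of the $3$-torus was studied by Downes, Levitin and Vassiliev \cite{DLV}.

\begin{proof}
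We first prove the following for all $m\geq3$ and $\delta>0$. There are a compact set $Q\subset\R^m$ and constants $c,C>0$ such that, for infinitely many integers $n\geq1$, there are a metric $h_n$ on $\R^m$, Euclidean outside $Q$, and a spinor $u_n\neq0$ supported in $Q$ with
\begin{equation}\label{EBubble}
|h_n-g_{\mathrm{eucl}}|\leq\delta,\qquad|\partial h_n|\leq Cn,\qquad\|D^{h_n}u_n\|\leq Ce^{-cn}\|u_n\|.
\end{equation}

\step{1}{a harmonic spinor on a layer}
Fix $0\neq\xi\in\R^2$ and a small function $0\neq s\in\mathcal C_c^\infty(-1,1)$. Let $R_\theta$ be the rotation by $\theta$. For $N\geq0$ consider on $\R^2\times\R$ the metric $k_t+dt^2$, where
\[
k_t=E^{\top}E,\qquad E=\operatorname{diag}(e^{s(t)},e^{-s(t)})R_{-Nt}.
\]
It is uniformly close to the Euclidean metric, and its slices are flat and minimal. The coframe $\tilde E=R_{\theta(t)}E$ is parallel in the $t$-direction when $\tilde E'\tilde E^{-1}$ is symmetric, that is, when $\theta'=N\cosh2s$. In this coframe $\xi$ has the components
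\[
\pi(t)=R_{\theta-Nt}\bigl(R_{Nt}\operatorname{diag}(e^{-s},e^{s})R_{-Nt}\bigr)\xi\ \in\R^2=\mathbb C.
\]
The bracket is positive definite and equals the identity for $|t|\geq1$. Hence $\arg\pi$ increases in total by $N\int(\cosh2s-1)\,dt$, while $|\pi|$ is bounded independently of $N$.

By the hypersurface formula for the Dirac operator \cite{BGM}, a spinor $e^{i\xi\cdot x}v(t)$, written in this frame, is harmonic if
\[
v'=\begin{pmatrix}0&\bar\pi\\ \pi&0\end{pmatrix}v .
\]
For $v=(\bar w,w)$ and $\vartheta=\arg\pi-2\arg w$ this becomes
\[
(\log|w|)'=|\pi|\cos\vartheta,\qquad\vartheta'=(\arg\pi)'-2|\pi|\sin\vartheta.
\]
Take the solution with $\vartheta=0$ for $t\leq-1$. The value $\vartheta(1)$ is continuous in $N$ and tends to infinity with $N$. So we can fix $N$ such that $\cos\vartheta(1)=-1$. Then $|v(t)|\leq Ce^{-|\xi||t|}$ on $\R$.

\step{2}{dimension three}
Let $\iota:\R^2/\Gamma\to\R^3$ be a conformal parametrization of a torus of revolution, with conformal factor $e^{2\phi}$ and unit normal $\nu$. The map $(x,t)\mapsto\iota(x)+te^{\phi(x)}\nu(x)$ pulls the Euclidean metric back to $e^{2\phi}(dx^2+dt^2)+O(t)$. Choose $\xi\neq0$ such that the spinors $e^{i\xi\cdot x}v$ descend to the induced spin structure. The same then holds for $n\xi$ with $n$ odd.

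The metric $k_{nt}+dt^2$ has the harmonic spinor $e^{in\xi\cdot x}v(nt)$. By conformal covariance, $e^{-\phi}$ times this spinor is harmonic for $e^{2\phi}(k_{nt}+dt^2)$. For a small fixed $t_0$, use the latter metric on $|t|\leq t_0$ and interpolate to the Euclidean metric on $t_0\leq|t|\leq2t_0$. Cutting the spinor off in $t_0/2\leq|t|\leq t_0$ gives \eqref{EBubble} for $m=3$.

\step{3}{from $m$ to $m+1$}
Start from \eqref{EBubble} with a smaller $\delta$, and let $B\subset\R^m$ be an open ball containing $Q$. For large $\ell$, embed $B\times\R/\ell\Z$ in $\R^{m+1}$ as a tube around a round circle of length $\ell$. The induced metric differs from the product metric by $O(1/\ell)$. This remains true if the cross-section makes one full turn, at constant speed, in a fixed plane. The turn changes the induced spin structure, so for one of the two embeddings the circle carries a parallel spinor. On that tube use $h_n+dt^2$ over a neighbourhood of $Q$, and interpolate to the Euclidean metric outside. The pull-back of $u_n$ satisfies \eqref{EBubble} in dimension $m+1$.

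\step{4}{insertion}
In normal coordinates $g$ is Euclidean up to second order. So after a $\mathcal C^1$-small change it is Euclidean near $K$ distinct points. At each of them insert a copy of $(Q,h_n)$, scaled by $r=e^{-cn/2}$. This changes the metric by $O(\delta)$ in $\mathcal C^0$, and its derivative by $O(nr^{m/q-1})=o(1)$ in $L^q$. We obtain $K$ spinors with disjoint supports and $\|Du\|\leq Ce^{-cn/2}\|u\|$. The min-max principle for $D^2$ finishes the proof.
\end{proof}

\appendix
\section{Appendix}

The following classical results concern smooth metrics only.

\begin{Thm}[Weyl's law, see {\cite[Appendix B]{CV}}]\label{TWeyl}
There is $c_m>0$, depending only on $m$, such that for each fixed $h\in\Rm$ the numbers of eigenvalues of $D^h$ in $[0,\lambda]$ and in $[-\lambda,0]$ are both $(c_m\vol(M,h)+o(1))\lambda^m$.
\end{Thm}

\begin{Thm}[semiclassical calculus, {\cite[Chapters 4, 5, 14]{Zw}}]\label{TSemi}
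Let $a,b\in\mathcal C_c^\infty(T^*M)$ be scalar, and use $1/\lambda$ as semiclassical parameter. The errors below are in operator norm.
\begin{enumerate}
\item $\|\Op(a)\|\leq\sup|a|+o(1)$ and $\Op(a)\Op(b)=\Op(ab)+O(1/\lambda)$.
\item $[D^g,\Op(a)]=O(1)$ and $i[(D^g)^2,\Op(a)]=2\lambda\Op(\mathcal Xa)+O(1)$.
\item If $a=1$ near $S^*M$, then $\|u-\Op(a)u\|\lesssim\lambda^{-1}(\|(D^g-\lambda)u\|+\|u\|)$.
\item If $\varrho_\lambda\geq0$ is a sequence of operators with bounded traces, then along a subsequence $\tr(\Op(a)\varrho_\lambda)\to\int a\,d\nu$ for all $a$, with a finite positive measure $\nu$.
\end{enumerate}
\end{Thm}

A \emph{wave packet} centred at $z=(x_0,\xi_0)\in S^*M$ with polarization $e$ is a spinor of the form $\lambda^{m/4}e^{i\lambda(x-x_0)\cdot\xi_0}w(\lambda^{1/2}(x-x_0))e$, cut off near $x_0$, where $w$ is a Schwartz function.

\begin{Thm}[wave parametrix, \cite{Hor68,DG}, {\cite[Sections 25.3, 29.1]{Hor4}}]\label{TFIO}
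Let $\theta$ be a smooth function that is $0$ below $1$ and $1$ above $2$. Then $U_h(t):=e^{itD^h}\theta(D^h)$ is a Fourier integral operator of order $0$, associated with the homogeneous geodesic flow of $h$ at time $-t$. Near any given time and initial covector, and for suitable coordinates $y$, its kernel is microlocally
\begin{equation}\label{EFIO}
(2\pi)^{-m}\int e^{i(S_h(t,x,\eta)-y\cdot\eta)}b_h(t,x,\eta)\,d\eta .
\end{equation}
Here $b_h$ is a classical matrix symbol of order $0$. The function $S_h$ is homogeneous of degree $1$ in $\eta$ and satisfies $\partial_tS_h=|\partial_xS_h|_h$, and the flow maps $(\partial_\eta S_h,\eta)$ to $(x,\partial_xS_h)$. Up to $o(1)$, the operator $U_g(t)$ maps wave packets at $z$ to wave packets at $\Phi_{-t}z$ polarized in $E_{\Phi_{-t}z}$.
\end{Thm}

The scalar construction applies here because $U_h(t)=e^{it|D^h|}\theta(D^h)$, the principal symbol of $|D^h|$ is scalar, and $\theta(D^h)$ is a pseudodifferential operator of order $0$. Phase and amplitude are found by solving ordinary differential equations along the flow. They therefore depend smoothly on $h$, and the remainders are uniform as $h\to g$ in $\mathcal C^\infty$.

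\end{document}
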